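\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
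\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Level set flows with higher regularity]{Level set flows with higher regularity: codimension and analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how exceptional it is for the arrival time of a mean convex mean curvature flow in $\R^{n+1}$ to exceed its generic regularity. For $n\ge2$, with no assumption on the singularities, the initial hypersurfaces with $C^3$ arrival time have codimension exactly $n(n+3)/2$. In the plane, the curves with $C^{24,1}$ arrival time have codimension two. In every dimension, those with smooth arrival time have infinite codimension. If the singularity is spherical, the arrival time is either real analytic or has regularity exponent exactly $k(k+n-1)/n$ for an integer $k\geq2$.
\end{abstract}
\maketitle

\section{Introduction}

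A mean curvature flow (MCF) is a family of hypersurfaces $\{\bM_\tau\}$ in $\R^{n+1}$ whose velocity is the mean curvature vector. The level set flow, introduced by Osher-Sethian \cite{OS} and justified by Evans-Spruck \cite{ES} and Chen-Giga-Goto \cite{CGG}, continues it past singularities. When the initial hypersurface $M=\pr\Omega$ is closed and mean convex, the flow sweeps out $\Omega$ monotonically. It is then encoded by the \emph{arrival time} $u$, the viscosity solution of
\begin{equation}\label{eq:arrival}
\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2}=-1\quad\text{in }\Omega,\qquad u=0\quad\text{on }M.
\end{equation}

The regularity of $u$ is decided at the singularities of the flow. Colding-Minicozzi \cite{CM1,CM2} proved that $u$ is always $C^{1,1}$, and characterized the flows for which it is $C^2$. A convex flow shrinks to a round point \cite{H1,GH}, and its arrival time is $C^2$ by Huisken \cite{H2}. For $n\ge2$, \v Se\v sum \cite{Se} found convex examples that are not $C^3$, and Strehlke \cite{St1} identified the possible leading terms of $u$ at the singularity. For $n=1$, Kohn-Serfaty \cite{KS} proved $C^3$ regularity. Recently Huang-Zhu \cite{HZ1,HZ2} expanded convex flows to all orders and found the optimal regularity. It is $C^{2,2/n}$ for $n\ge2$. In the plane it is $C^{24,\alpha}$ for every $\alpha<1$, but in general not $C^{24,1}$.

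Sun-Xue \cite{SX1} showed that low regularity is typical. For $n\ge2$, among the mean convex hypersurfaces with a single spherical singularity, an open and dense set has an arrival time that is not $C^3$. In \cite{SX2} they showed that a flow collapsing onto a closed curve can be perturbed to have an isolated first singularity. Following Sz\'ekelyhidi \cite{Sz}, Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS} proved that a generic mean convex flow has only finitely many singularities.

These theorems remove exceptional behavior from a single flow. They leave open how large the exceptional set is, and so whether a family of flows can avoid it. They also leave open what happens when every obstruction to regularity vanishes. We address both questions.

Fix $r>2$. Let $\cM$ be the space of closed connected embedded $C^r$ hypersurfaces in $\R^{n+1}$ with positive mean curvature. Let $\cH$ be the space of closed connected embedded $C^r$ hypersurfaces, mean convex or not, whose flow stays smooth until it shrinks to a round point. Put $\cG=\cM\cap\cH$. All three spaces are open. As charts we use the normal graphs $\Sigma_f$, $f\in C^r(\Sigma)$, over smooth closed hypersurfaces $\Sigma$. A set has \emph{codimension at least $q$} if in each chart it is covered by countably many Lipschitz graphs of codimension $q$; see Definition \ref{def:codim}. Finally, set
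\[
\reg(M)=\sup\{s: u\in C^s_{\rm loc}(\Omega)\},\qquad s_k=\frac{k(k+n-1)}{n}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$. The set of $M\in\cM$ whose arrival time is $C^3$ has codimension exactly $n(n+3)/2$. More precisely:
\begin{enumerate}
\item Its intersection with $\cG$ is a nonempty, relatively closed, smooth submanifold of codimension $n(n+3)/2$. For every other $M\in\cG$, the arrival time is $C^{2,2/n}$ and $\reg(M)=2+2/n$.
\item The set of $M\in\cM\setminus\cG$ whose arrival time is $C^2$ has infinite codimension.
\end{enumerate}
\end{theorem}

Thus in a generic family with fewer than $n(n+3)/2$ parameters, \emph{every} member has an arrival time that is either $C^{1,1}$ but not $C^2$, or $C^{2,2/n}$ but no better. The number of parameters is optimal (Lemma \ref{lem:families}). The main theorem of \cite{SX1} is the case of $\cG$ with no parameters. That theorem has no content in the plane, where the statement takes the following form.

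\begin{theorem}\label{thm:plane}
Let $n=1$. The set of $M\in\cM$ whose arrival time is $C^{24,1}$ is closed, and is the union of three smooth submanifolds of codimension two. On this set $\reg(M)\ge36$, and on its open and dense complement $\reg(M)=25$.
\end{theorem}

At the other end of the scale, there is nothing between finite regularity and analyticity.

\begin{theorem}\label{thm:analytic}
Let $n\ge1$.
\begin{enumerate}
\item If $M\in\cG$, then either $u$ is real analytic in $\Omega$, or $\reg(M)=s_k$ for an integer $k\ge2$.
\item If $M\in\cM$ and $u\in C^\infty(\Omega)$, then $u$ is real analytic, provided that $n\le2$ or that $\Omega$ is contractible.
\item The set of $M\in\cM$ with $u\in C^\infty(\Omega)$ has infinite codimension.
\end{enumerate}
\end{theorem}

The statements about $\cG$ rest on a dynamical result that does not need mean convexity. For $M\in\cH$, we define $u$ and $\reg(M)$ using any strictly convex time slice of the flow. With this convention, everything we prove about $\cG$ holds on $\cH$. Let $E_k$ be the space of spherical harmonics of degree $k$ on the unit sphere $\bS^n$.

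\begin{theorem}\label{thm:main2}
For $k\ge2$ there are smooth maps $a_k:\cH\to E_k$ and polynomial maps $b_k:E_2\oplus\dots\oplus E_k\to E_k$ with the following properties. For every $k$, the map $(a_2,\dots,a_k)$ is a submersion at every point of $\cH$. Moreover $\reg(M)>s_k$ if and only if $b_2,\dots,b_k$ all vanish at $(a_j(M))_j$.
\end{theorem}

The $a_k$ are the free coefficients in the expansion of Huang-Zhu \cite{HZ2}. Near the sphere, Strehlke \cite{St1} constructed finite-codimensional manifolds of flows with a given decay rate. Huang-Zhu \cite{HZ1} constructed families with prescribed higher coefficients, and observed that regularity imposes algebraic equations on those families. Theorem \ref{thm:main2} shows that these equations describe the exceptional set transversally, near every initial hypersurface.

We do not classify the analytic solutions. In the plane, the Angenent oval $u=\log\cos x-\log\cosh y+\text{const}$ is a non-round example. For $n\ge2$ we do not know whether one exists. We also do not know whether the proviso in Theorem \ref{thm:analytic}(2) can be dropped.

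\subsection*{Idea of proof}
The coefficients $a_k$ are holomorphic functions on the stable manifold of the sphere, and they are independent at the sphere itself. As in \cite{SX1}, we carry local information back to the initial hypersurface using the denseness of the image of the linearized flow, an idea of Herrero-Vel\'azquez \cite{HV}. Holomorphic dependence replaces the invariant cones of \cite{SX1}, and gives a submersion instead of a single good direction.

If all the $b_k$ vanish, the rescaled flow has an asymptotic series in integer powers of $e^{-t}$. We do not estimate its coefficients. Instead we extend the flow to complex times $t$, by a quantitative form of Angenent's parameter trick \cite{An}. The domain of the extension is nearly a half-plane, so a bounded holomorphic function on it is determined by its asymptotic series. This is the quasi-analyticity principle of Ilyashenko's work on Dulac's problem \cite{Il}. It forces the flow to have period $2\pi i$, and then the series converges.

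Outside $\cG$, a $C^2$ arrival time attains its maximum along a closed manifold $S$ of positive dimension. A barrier shows that a perturbation can change the arrival time near $S$ by essentially any given smooth function. A degree argument shows that this function must be essentially constant on $S$ if the new arrival time is again $C^2$. This imposes infinitely many conditions.

Section \ref{S:sph} relates the expansion at a spherical singularity to regularity. Section \ref{S:dyn} proves Theorem \ref{thm:main2}, and Section \ref{S:analytic} proves analyticity. Section \ref{S:cyl} treats the flows outside $\cG$. Section \ref{S:generic} counts codimensions and completes the proofs. Two appendices deal with the linearized flow and with the notion of codimension.

\section{Spherical singularity}\label{S:sph}

Let $M\in\cH$, and suppose that its flow shrinks to $x_0$ at time $T$. Define $t$ by $e^{-t}=\sqrt{2n(T-\tau)}$. Up to an additive constant, this is half the usual rescaled time. For large $t$ we can write
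\begin{equation}\label{eq:profile}
\bM_\tau=\big\{x_0+e^{-t}\sqrt{1+2v(\omega,t)}\,\omega:\ \omega\in\bS^n\big\}.
\end{equation}
A radial graph with radius function $R$ moves by mean curvature when $\pr_\tau\log R=R^{-2}(\mathcal A(\log R)-n)$, where
\[
\mathcal A(w)=\Delta w-\frac{\langle\nabla w,\nabla|\nabla w|^2\rangle}{2(1+|\nabla w|^2)}.
\]
Hence, with $w=\frac12\log(1+2v)$,
\begin{equation}\label{eq:RMCF}
\pr_tv=2v+\tfrac1n\mathcal A(w)=Lv+Q(v),\qquad L=\tfrac1n\Delta+2,
\end{equation}
where $Q$ vanishes to second order at $0$. On $E_k$ we have $L=-d_k$, with
\[
d_k=s_k-2\in\tfrac1n\mathbb Z,\qquad d_0=-2,\quad d_1=-1,\quad d_2=2/n.
\]
We write $\pi_k$ for the projection onto $E_k$. It is known \cite{St1,HZ2} that for every $\ell$,
\begin{equation}\label{eq:decay}
\|v(t)\|_{C^\ell}\le C_\ell e^{-d_2t}.
\end{equation}

Consider formal solutions $\hat v=\sum_{\mu}e^{-\mu t}F_\mu(t)$ of \eqref{eq:RMCF}. Here $\mu$ runs over the positive multiples of $1/n$, and $F_\mu$ is a polynomial in $t$ with values in a finite sum of the $E_j$. The equation reads
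\begin{equation}\label{eq:rec}
(\pr_t-\mu-L)F_\mu=G_\mu,
\end{equation}
where $G_\mu$, the coefficient of $e^{-\mu t}$ in $Q(\hat v)$, involves only the $F_\nu$ with $\nu<\mu$. On $E_j$-valued polynomials the operator in \eqref{eq:rec} is $\pr_t+d_j-\mu$. It is invertible unless $\mu=d_j$, in which case it is onto and its kernel consists of the constants. So the formal solutions are parametrized by the sequences
\[
a=(a_k)_{k\ge2},\qquad a_k=\pi_kF_{d_k}(0)\in E_k .
\]
Give $a_k$ the weight $d_k$. By induction, $F_\mu$ and $G_\mu$ are polynomials in $a$, homogeneous of weight $\mu$. We put $\hat v_N=\sum_{\mu\le N/n}e^{-\mu t}F_\mu$.

Let $\cO_\beta$ denote the functions of $(\omega,t)$, for $t$ large, all of whose derivatives of order $\geq0$ are $O(e^{-\beta t})$. In the variable $y=e^{-t}\omega$, this means that the derivatives of order $j$ are $O(|y|^{\beta-j})$.

\begin{proposition}[Huang-Zhu \cite{HZ2}]\label{prop:exp}
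For each $M\in\cH$ there is a unique sequence $a=a(M)$ such that $v-\hat v_N\in\cO_{(N+1/2)/n}$ for all $N$.
\end{proposition}

We reprove this in Section \ref{S:dyn}, because we need the dependence on $M$.

For an integer $\mu\geq0$, let $\cP_\mu=E_\mu\oplus E_{\mu-2}\oplus\cdots$ be the space of restrictions to $\bS^n$ of homogeneous polynomials of degree $\mu$. For non-integer $\mu$, let $\cP_\mu=0$. Put
\[
\cK=\{k\ge2:\ 2n\text{ divides }k(k-1)\}.
\]
Since $s_k-k=k(k-1)/n$, we have $E_k\subset\cP_{d_k}$ for $k\in\cK$. For the other $k\geq2$, the space $E_k$ is orthogonal to $\cP_{d_k}$ and to $\cP_{s_k}$.

\begin{definition}
For $k\ge2$, the \emph{$k$-th obstruction} $b_k$ and the corresponding term $\Theta_k$ are
\[
\begin{array}{lll}
b_k=a_k,&\Theta_k=e^{-d_kt}b_k&\text{if }k\notin\cK,\\[2pt]
b_k=\pi_kG_{d_k}(0),&\Theta_k=te^{-d_kt}b_k&\text{if }k\in\cK.
\end{array}
\]
\end{definition}

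For $k\in\cK$, the polynomial $b_k$ depends only on $a_2,\dots,a_{k-1}$ and has no linear term.

\begin{lemma}\label{lem:poly}
Suppose that $b_j=0$ for $2\le j<k$. Then $F_\mu$ is independent of $t$ and lies in $\cP_\mu$ for all $\mu<d_k$. Moreover $\hat v_{nd_k}=P(y)+\Theta_k$, where $P$ is a polynomial in $y=e^{-t}\omega$ with $P(0)=0$.
\end{lemma}

\begin{proof}
We have $\cP_\mu\cP_\nu\subset\cP_{\mu+\nu}$ and $\Delta\cP_\mu\subset\cP_\mu$. The identity $2\langle\nabla f,\nabla g\rangle=\Delta(fg)-f\Delta g-g\Delta f$ then gives $\langle\nabla\cP_\mu,\nabla\cP_\nu\rangle\subset\cP_{\mu+\nu}$. Suppose that $F_\nu\in\cP_\nu$ is independent of $t$ for all $\nu<\mu$. By the form of $\mathcal A$, the term $G_\mu$ is independent of $t$ and lies in $\cP_\mu$. If $\mu$ is none of the $d_j$, then $F_\mu=-(L+\mu)^{-1}G_\mu\in\cP_\mu$. If $\mu=d_j$, then
\[
F_\mu=-(L+\mu)^{-1}(1-\pi_j)G_\mu+a_j+t\,\pi_jG_\mu .
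\]
The first term lies in $\cP_\mu$. If $j\in\cK$, so does $a_j$, and the last term is $tb_j$. If $j\notin\cK$, then $\pi_jG_\mu=0$ and $a_j=b_j$. The lemma follows by induction on $\mu$.
\end{proof}

The next proposition converts this into regularity. Compare \cite{HZ2}, where the first obstruction is treated.

\begin{proposition}\label{prop:reg}
Let $M\in\cH$, and suppose that $b_j=0$ for $2\le j<k$. Then $\reg(M)\ge s_k$. If $k\notin\cK$, then $u\in C^{m,\beta}$, where $m+\beta=s_k$ and $0<\beta\le1$.

If in addition $b_k\neq0$, then $\reg(M)=s_k$. In that case $u\notin C^{s_k}$ when $s_k$ is an integer, and $u\notin C^{s_k-1,1}$ when $k\in\cK$.
\end{proposition}

\begin{proof}
Take $x_0=0$, and note that $u$ is smooth away from $0$. Put $\sigma=1/(3n)$ and $w_0=\frac12\log(1+2P)$. By Proposition \ref{prop:exp} and Lemma \ref{lem:poly}, we have $w,w_0\in\cO_{2\sigma}$ and $w-w_0-\Theta_k\in\cO_{d_k+\sigma}$. For $x=e^{-t'}\omega$ near $0$, define $t$ and $t_0$ as functions of $(\omega,t')$ by
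\[
t'=t-w(\omega,t)=t_0-w_0(\omega,t_0).
\]
Then $u=T-e^{-2t}/(2n)$. The function $u_0=T-e^{-2t_0}/(2n)$ is real analytic in $x$, because $y\mapsto e^{w_0(y)}y$ is an analytic diffeomorphism near $0$.

Implicit differentiation gives $t-t',\,t_0-t'\in\cO_{2\sigma}$. Subtracting the two equations, we get
\[
(t-t_0)(1+\cO_{2\sigma})=(w-w_0)(\omega,t)=\Theta_k(\omega,t')+\cO_{d_k+\sigma}.
\]
Therefore
\begin{equation}\label{eq:u}
u=u_0+\tfrac1n|x|^2\Theta_k+\cO_{s_k+\sigma}.
\end{equation}
The middle term is $\frac1n|x|^{s_k}b_k(\omega)$ if $k\notin\cK$, and $-\frac1n|x|^{s_k}\log|x|\,b_k(\omega)$ if $k\in\cK$. A function in $\cO_{m+\beta}$, with $0<\beta\le1$, extends across $0$ as a $C^{m,\beta}$ function. This gives the positive statements.

Suppose that $b_k\ne0$. If $k\notin\cK$, the middle term is homogeneous of degree $s_k$ and is not a polynomial, since $E_k\perp\cP_{s_k}$. So no polynomial approximates $u$ with error $o(|x|^{s_k})$. If $k\in\cK$, the logarithm prevents an approximation even with error $O(|x|^{s_k})$. Taylor's theorem gives the negative statements.
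\end{proof}

\section{Local dynamics and asymptotic coefficients}\label{S:dyn}

Fix an integer $\ell>n/2+2$, and write $H^\ell$ for the complex Sobolev space on $\bS^n$. For $\gamma\in\R$ define
\begin{align*}
\bF_\gamma&=\{g: e^{\gamma t}g\in L^2(\R_+;H^\ell)\},\\
\bE_\gamma&=\{v: e^{\gamma t}v\in L^2(\R_+;H^{\ell+2})\cap H^1(\R_+;H^\ell)\}.
\end{align*}
The trace theorem gives $\sup_te^{\gamma t}\|v(t)\|_{H^{\ell+1}}\le C\|v\|_{\bE_\gamma}$.

Equation \eqref{eq:RMCF} is quasilinear with analytic coefficients, and $H^\ell$ is an algebra. Hence $Q(v)=B(v)v$, where $B$ is a holomorphic map from a ball about $0$ in $H^{\ell+1}$ to the bounded operators $H^{\ell+2}\to H^\ell$, and $B(0)=0$. For $\gamma,\gamma'\ge0$, it follows that $Q:\bE_\gamma\to\bF_\gamma$ is holomorphic near $0$, and that for $v,v'$ small in $\bE_0$,
\begin{equation}\label{eq:Q}
\|Q(v)-Q(v')\|_{\bF_{\gamma+\gamma'}}\le C(\|v\|_{\bE_\gamma}+\|v'\|_{\bE_\gamma})\|v-v'\|_{\bE_{\gamma'}}.
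\end{equation}
Let $\pi_{>\gamma}$ be the sum of the $\pi_k$ with $d_k>\gamma$, and put $\pi_s=\pi_{>0}$.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item If $\gamma$ is none of the $d_k$, then $v\mapsto((\pr_t-L)v,\pi_{>\gamma}v(0))$ is an isomorphism $\bE_\gamma\to\bF_\gamma\times\pi_{>\gamma}H^{\ell+1}$.
\item For $\gamma=0$, the same holds for $\pr_t-\lambda L$ whenever $|\lambda|<2$ and $\re\lambda>\eta>0$. The inverse has norm at most $C/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solve $v_k'+d_kv_k=g_k$ in each $E_k$. Integrate from $0$ if $d_k>\gamma$, and from $\infty$ if $d_k<\gamma$. Young's inequality gives
\[
\|e^{\gamma t}v_k\|_{L^2}\le|d_k-\gamma|^{-1}\|e^{\gamma t}g_k\|_{L^2}+|d_k-\gamma|^{-1/2}|v_k(0)|,
\]
where the last term is absent if $d_k<\gamma$. Multiply by $(1+|d_k|)^{1+\ell/2}$, square and sum over $k$. The equation then bounds $\pr_tv$. In (2) the same estimate holds with $\eta|d_k|$ in place of $|d_k-\gamma|$.
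\end{proof}

Apply the implicit function theorem with $\gamma=3/(2n)\in(0,d_2)$. For small $\xi\in\pi_sH^{\ell+1}$, we get a unique small solution $v_\xi\in\bE_{3/(2n)}$ of \eqref{eq:RMCF} with $\pi_sv_\xi(0)=\xi$. It is holomorphic in $\xi$ and real for real $\xi$, and $v_\xi=e^{tL}\xi+O(\|\xi\|^2)$. The real initial values $v_\xi(0)$ form the \emph{stable manifold} $\mathcal W\subset H^{\ell+1}$, which is tangent to $\pi_sH^{\ell+1}$ at $0$.

\begin{lemma}\label{lem:holo}
For every $N\geq1$ there is a ball about $0$ in $\pi_sH^{\ell+1}$ on which there are holomorphic maps $\xi\mapsto a_k(\xi)$, for $d_k\le N/n$, such that $v_\xi-\hat v_N$ is holomorphic with values in $\bE_{(N+1/2)/n}$. Moreover $Da_k(0)=\pi_k$.
\end{lemma}

\begin{proof}
For $N=1$ we have $\hat v_1=0$, and there is nothing to prove. Assume the statement for $N$, and shrink the ball so that $\hat v_N$ is small. Put $\mu=(N+1)/n$ and $\gamma=(N+3/2)/n$. Let $F^\circ_\mu$ be the solution of \eqref{eq:rec}, normalized by $\pi_kF^\circ_\mu(0)=0$ if $\mu=d_k$. Then $R=v_\xi-\hat v_N-e^{-\mu t}F_\mu^\circ$ lies in $\bE_{(N+1/2)/n}$, and
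\[
(\pr_t-L)R=\big[Q(v_\xi)-Q(\hat v_N)\big]+\Big[Q(\hat v_N)-\sum_{\nu\le\mu}e^{-\nu t}G_\nu\Big].
\]
The first bracket lies in $\bF_\gamma$ by \eqref{eq:Q}, and the second by Taylor's formula. Both are locally bounded in $\bF_\gamma$ as functions of $\xi$, hence holomorphic.

By Lemma \ref{lem:linear} there is $R'\in\bE_\gamma$, holomorphic in $\xi$, with $(\pr_t-L)R'=(\pr_t-L)R$ and $\pi_{>\gamma}R'(0)=\pi_{>\gamma}R(0)$. The difference $R-R'$ solves the homogeneous equation, and involves only the modes with $(N+1/2)/n<d_k<\gamma$. So it vanishes unless $\mu=d_k$ for some $k$. In that case it equals $e^{-d_kt}a_k(\xi)$, and this defines $a_k(\xi)$. The induction is complete.

Differentiating at $\xi=0$ shows that $e^{tL}\xi-\sum_{d_k\le N/n} e^{-d_kt}Da_k(0)\xi$ lies in $\bE_{(N+1/2)/n}$. Hence $Da_k(0)=\pi_k$.
\end{proof}

Replacing $t$ by $t+t_0$ in a formal solution replaces $a_k$ by $e^{-d_kt_0}a_k$ plus a polynomial in $a_2,\dots,a_{k-1}$. So time translation acts on each $E_2\oplus\dots\oplus E_k$ by diffeomorphisms, which depend smoothly on $t_0$.

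\begin{proof}[Proof of Proposition \ref{prop:exp}]
By \eqref{eq:decay}, the function $v(t_0+\cdot)$ is small in $\bE_{3/(2n)}$ when $t_0$ is large. It therefore equals $v_\xi$ with $\xi=\pi_sv(t_0)$, and Lemma \ref{lem:holo} applies. The coefficients of such an expansion are unique, so they do not depend on $N$, $\ell$ or $t_0$. Since $\ell$ is arbitrary, all spatial derivatives of the remainder decay as claimed. The time derivatives are then estimated successively from the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The statement about $\reg(M)$ is Proposition \ref{prop:reg}. To prove the rest, fix $k$ and $M=\Sigma_{f_0}\in\cH$. Take $t_0$ large, and let $\tau_0$ be the corresponding time of the flow of $M$.

For $f$ near $f_0$ and small $(y,\theta)\in\R^{n+1}\times\R$, define $U=U(f,y,\theta)\in H^{\ell+1}$ by writing the time $\tau_0$ slice of the flow of $\Sigma_f$ as
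\[
\big\{x_0+e^{-t_0}\big(y+e^{\theta}\sqrt{1+2U(\omega)}\,\omega\big):\ \omega\in\bS^n\big\}.
\]
The slice depends smoothly on $f$ in every $C^m$ norm (Appendix \ref{A:dense}), so $U$ is a smooth map. We have $U(f_0,0,0)=v(t_0)\in\mathcal W$. As $t_0\to\infty$, the derivative of $U$ in $(y,\theta)$ at this point tends to
\[
(\dot y,\dot\theta)\mapsto-\langle\dot y,\omega\rangle-\dot\theta,
\]
which is an isomorphism onto $E_0\oplus E_1$. So for large $t_0$ its image is a complement of the tangent space of $\mathcal W$ at $v(t_0)$. The implicit function theorem gives smooth maps $y(f),\theta(f),\xi(f)$ with
\[
U(f,y(f),\theta(f))=v_{\xi(f)}(0).
\]
By uniqueness for MCF, $v_{\xi(f)}$ is the profile \eqref{eq:profile} of the flow of $\Sigma_f$, with $t$ translated by $t_0-\theta(f)$. Thus $(a_2,\dots,a_k)(\Sigma_f)$ is a smooth function of $(\theta(f),\xi(f))$. For large $t_0$ the vector $\xi(f_0)$ is small, so by Lemma \ref{lem:holo} this function is a submersion already in the variable $\xi$.

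Finally, the derivative of $f\mapsto(y,\theta,\xi)$ at $f_0$ is $D_fU$ followed by an isomorphism $H^{\ell+1}\to\R^{n+2}\times\pi_sH^{\ell+1}$. By Lemma \ref{lem:dense}, $D_fU$ maps $C^\infty(\Sigma)$ onto a dense subspace. Hence the derivative of $(a_2,\dots,a_k)$ maps $C^\infty(\Sigma)$ onto a dense subspace of a finite-dimensional space, and so is onto.
\end{proof}

\section{Smooth arrival times are analytic}\label{S:analytic}

\begin{theorem}[The convergence theorem]\label{thm:conv}
Let $M\in\cH$, and suppose that $b_k=0$ for all $k\ge2$. Then $u$ is real analytic near $x_0$.
\end{theorem}

When all the $a_k$ vanish, the proof shows that the flow is round, which is Strehlke's unique continuation theorem \cite{St2}. The key step holds for every $M\in\cH$.

\begin{lemma}\label{lem:complex}
For $t_*$ large, $v$ extends to a bounded holomorphic map from
\[
\mathcal D=\{t\in\mathbb C:\ \re t>t_*,\ |\im t|<e^{d_2\re t/6}\}
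\]
to $H^{\ell+1}$.
\end{lemma}

\begin{proof}
Take $t_0$ large, and put $\eta=e^{-d_2t_0/3}$ and $\xi=\pi_sv(t_0)$. By \eqref{eq:decay}, $\|\xi\|_{H^{\ell+1}}\le C\eta^3$. For $\lambda$ in $\Lambda_\eta=\{|\lambda|<2,\ \re\lambda>\eta\}$, consider the problem
\begin{equation}\label{eq:lambda}
\pr_sv^\lambda=\lambda\big(Lv^\lambda+Q(v^\lambda)\big),\qquad\pi_sv^\lambda(0)=\xi,\qquad v^\lambda\in\bE_0 .
\end{equation}
We use Lemma \ref{lem:linear}(2) to write it as a fixed point problem. By \eqref{eq:Q}, on the ball of radius $c\eta$ in $\bE_0$ the fixed point map has Lipschitz constant at most $Cc$, and it sends $0$ to a point of norm at most $C\eta^2$. Fix $c$ small. For large $t_0$, we obtain a unique solution $v^\lambda$ in this ball. It is holomorphic in $\lambda$, as a uniform limit of holomorphic iterates.

For real $\lambda\in(\eta,2)$, the function $s\mapsto v(t_0+\lambda s)$ solves \eqref{eq:lambda} and has norm at most $C\eta^{5/2}$. So it equals $v^\lambda$. Consequently, for each $s>0$, the map $t\mapsto v^{(t-t_0)/s}(s)$ is a holomorphic extension of $v$ to $t_0+s\Lambda_\eta$. It is bounded in $H^{\ell+1}$, uniformly in $s$ and $t_0$.

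The sets $t_0+s\Lambda_\eta$ are convex and symmetric about the real axis. If two of them meet, their intersection is connected and contains a real interval. So all these extensions agree. Given $t\in\mathcal D$, take $t_0=\frac12\re t$ and $s=|t-t_0|$. Then $\eta s\le\eta t_0+1<t_0=\re(t-t_0)$, which says that $t\in t_0+s\Lambda_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Lemma \ref{lem:poly}, the formal solution is $\sum_{m\ge1}e^{-mt}F_m$, with integers $m$ and with $F_m\in\cP_m$ independent of $t$. The remainder $R_N=v-\sum_{m\le N}e^{-mt}F_m$ is bounded and holomorphic on $\mathcal D$. On the real axis it is $O(e^{-Nt})$.

For large real $t$, apply the two-constants theorem to $R_N$ on the upper half-disc with center $t$ and radius $4\pi$. This gives $\|R_N(t+2\pi i)\|\le C_Ne^{-\kappa Nt}$, with an absolute constant $\kappa\in(0,1)$. The partial sums have period $2\pi i$. Hence
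\[
g(t):=v(t+2\pi i)-v(t)=R_N(t+2\pi i)-R_N(t)
\]
decays faster than every exponential along the real axis.

Let $\phi(\zeta)=\zeta+\sqrt{1+\zeta}+C_0$. For $\re\zeta\ge0$ we have $\re\phi\ge C_0+\frac12|1+\zeta|^{1/2}$ and $|\im\phi|\le2|1+\zeta|$. So if $C_0$ is large, both $\phi$ and $\phi+2\pi i$ map the closed right half-plane into $\mathcal D$. There $g\circ\phi$ is holomorphic and bounded by some constant $A$.

For each $N$, the function $e^{N\zeta}g(\phi(\zeta))$ has exponential type, and is bounded on the imaginary axis and on the positive real axis. Apply the Phragm\'en-Lindel\"of principle in the two quadrants, and then in the half-plane. It shows that this function is bounded by $A$. Letting $N\to\infty$ gives $g=0$.

Thus $v$ is a bounded holomorphic function of $z=e^{-t}$ in a punctured disc, and the singularity at $z=0$ is removable. The Taylor coefficients must be the $F_m$, so $\sup_{\bS^n}|F_m|\le C^m$.

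Let $p_m$ be the homogeneous polynomial of degree $m$ that restricts to $F_m$. For $\zeta=\zeta_1+i\zeta_2\in\mathbb C^{n+1}$, the number $p_m(\zeta/2)$ is the coefficient of $e^{-im\theta}$ in the trigonometric polynomial $p_m(\zeta_1\cos\theta+\zeta_2\sin\theta)$. Hence $|p_m(\zeta)|\le(2C|\zeta|)^m$. It follows that $v=\sum p_m(y)$ is real analytic near $y=0$. The map $y\mapsto x=x_0+\sqrt{1+2v(y)}\,y$ is then an analytic diffeomorphism near $0$, and $u=T-|y|^2/(2n)$ is analytic in $x$.
\end{proof}

\section{Collapsing flows are exceptional}\label{S:cyl}

Let $\cZ$ be the set of $M\in\cM\setminus\cG$ whose arrival time is $C^2$.

\begin{theorem}[The instability theorem]\label{thm:Z}
The set $\cZ$ has infinite codimension.
\end{theorem}

We use the following description of $C^2$ arrival times.

\begin{theorem}[Colding-Minicozzi \cite{CM1,CM2}]\label{thm:CM}
Let $M\in\cM$ and $u\in C^2(\Omega)$, and put $T=\max u$. Then the flow is smooth for $0<\tau<T$. The critical set of $u$ is $S=\{u=T\}$, and it is a closed connected $C^1$ submanifold of some dimension $k\le n-1$. On $S$, the Hessian of $u$ is $-1/(n-k)$ times the orthogonal projection onto the normal space of $S$. If $k=0$, the singularity is spherical.
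\end{theorem}

So $k\geq1$ on $\cZ$. Put $\varrho=\sqrt{T-u}$. By Taylor's formula, both $\varrho$ and $|\nabla u|$ are comparable to the distance from $S$. Hence for some integer $J\geq1$,
\begin{equation}\label{eq:J}
|\nabla^2u|\le J,\qquad J^{-1}\varrho\le|\nabla u|\le J\varrho\qquad\text{on }\{u\ge T/2\}.
\end{equation}
Let $\cZ_J$ be the subset of $\cZ$ on which \eqref{eq:J} holds.

Along the flow of $\nabla u$ in $\{u\geq T/2\}$, we have $\dot\varrho\le-|\nabla u|/(2J)\le-\varrho/(2J^2)$. So this flow defines a deformation retraction $\mathbf p$ onto $S$, both of $\Omega$ and of each set $\{u\ge\tau\}$ with $0<\tau<T$. It satisfies
\begin{equation}\label{eq:retract}
|\mathbf p(x)-x|\le2J\varrho(x)\qquad\text{on }\{u\ge T/2\}.
\end{equation}

The next lemma controls the difference of two arrival times up to the singular set, where we cannot linearize.

\begin{lemma}\label{lem:barrier}
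Let $u$ be the arrival time of an element of $\cZ_J$, and let $D\subset\{u\ge T/2\}$ be a compact set on which $\varrho\le1$. Let $u'$ be a $C^2$ arrival time defined near $D$. Let $\varphi$ be smooth, with $|\nabla\varphi|+|\nabla^2\varphi|\le\eps$ for some $\eps>0$. Put $K=8J^2+2n$. Then $u'-u-\varphi+K\eps\varrho$ attains its maximum over $D$ on $\pr D$.
\end{lemma}

\begin{proof}
Put $\bar u=u-K\eps\varrho+\varphi$, and suppose that $u'-\bar u$ has an interior maximum at $x$. We have $x\notin S$. Otherwise $\varrho$ would grow linearly in both directions along a normal line through $x$, whereas $u'-u-\varphi$ is differentiable.

Near $x$ write $\bar u=G(u)+\varphi$, so that
\[
G'=1+\frac{K\eps}{2\varrho},\qquad G''=\frac{K\eps}{4\varrho^3}.
\]
Since $G'|\nabla u|\ge K\eps/(2J)>\eps$, we have $\nabla\bar u\ne0$. The sine $\sigma$ of the angle between $\nabla u$ and $\nabla\bar u$ satisfies
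\[
\sigma\le\frac{\eps}{G'|\nabla u|}\le\min\Big\{\frac{J\eps}{G'\varrho},\frac{2J}{K}\Big\}.
\]
Let $\Pi$ and $\bar\Pi$ be the projections orthogonal to $\nabla u$ and $\nabla\bar u$. The only eigenvalues of $\bar\Pi-\Pi$ that can be nonzero are $\pm\sigma$. Also $|\bar\Pi\nabla u|=\sigma|\nabla u|$, and \eqref{eq:arrival} says that $\tr(\Pi\nabla^2u)=-1$. Therefore
\begin{align*}
\tr(\bar\Pi\nabla^2\bar u)&\le-G'+2JG'\sigma+G''\sigma^2|\nabla u|^2+n\eps\\
&\le-1+\frac\eps\varrho\Big(-\frac K2+2J^2+\frac{J^4}K+n\Big)<-1 .
\end{align*}
At $x$ we have $\nabla u'=\nabla\bar u\neq0$ and $\nabla^2u'\le\nabla^2\bar u$. This contradicts the equation for $u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Fix $J$, $q$ and $M=\Sigma_f\in\cZ_J$. By Lemma \ref{lem:cone}, it suffices to find a $q$-dimensional space $V\subset C^\infty(\Sigma)$ and $\eta>0$ such that
\begin{equation}\label{eq:cone}
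\dist(g-f,V)\ge\eta\|g-f\|\qquad\text{for all $g$ near $f$ with }\Sigma_g\in\cZ_J .
\end{equation}
The norm is that of $C^{2,\alpha}$, as in Appendix \ref{A:codim}. Primes will denote the objects associated with $\Sigma_g$.

\emph{Step 1: the choice of $V$.} Since $\dim S\ge1$, there is a $q$-dimensional space $W\subset C_c^\infty(\R^{n+1})$ in which no nonzero element is constant on $S$. Put $|\varphi|_W=\sup(|\nabla\varphi|+|\nabla^2\varphi|)$. Then $\osc_S\varphi\ge\beta|\varphi|_W$ on $W$, for some $\beta>0$. Choose $\delta\in(0,1/2)$ with
\[
\delta^2<T/4,\qquad(4K+4+2J)\delta<\beta,
\]
and put $D=\{u\ge T-\delta^2\}$.

The boundary $\pr D$ is a smooth time slice with $H>0$. So the map $g\mapsto u'|_{\pr D}\in C^0(\pr D)$ is smooth near $f$. Its derivative at $f$ is $\xi\mapsto\psi_\xi/H$, where $\psi_\xi$ is the linearized flow of Appendix \ref{A:dense}. By Lemma \ref{lem:dense} there is a linear map $W\to C^\infty(\Sigma)$, $\varphi\mapsto\xi_\varphi$, with
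\[
|\psi_{\xi_\varphi}/H-\varphi|\le\delta|\varphi|_W\quad\text{on }\pr D .
\]
A small perturbation allows us to take this map injective. Let $V$ be its image.

\emph{Step 2: $S'$ passes near every point of $S$.} As $g\to f$, the avoidance principle gives $u'\to u$ uniformly on $D$, and $T'\to T$. For $g$ near $f$ it also gives
\[
S\subset D':=\{u'\ge T-\delta^2/2\}\subset D .
\]
Moreover $D\subset\{u'\ge T'/2\}$, and $\varrho'\le2\delta$ on $D$. The set $D'$ deformation retracts onto $S'$. Composing with $\mathbf p$, we see that the identity of $S$ is homotopic to a map with image in $\mathbf p(S')$. Since $S$ is a closed manifold, such a map has degree one modulo two, and so is onto. By \eqref{eq:retract}, every $p\in S$ is within $2J\delta$ of some $p'\in S'\subset D$.

\emph{Step 3: the contradiction.} Suppose that \eqref{eq:cone} fails for some $g$. Then $g-f=\xi_\varphi+e$ with $\|e\|<\eta\|g-f\|$. For $\eta<1/2$, the number $\eps=|\varphi|_W$ is positive and comparable to $\|g-f\|$. If $\eta$ and $\|g-f\|$ are small enough, Step 1 gives $|u'-u-\varphi|\le2\delta\eps$ on $\pr D$.

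Apply Lemma \ref{lem:barrier} to $(u,u',\varphi)$ and to $(u',u,-\varphi)$. We obtain
\[
|u'-u-\varphi|\le(2K+2)\delta\eps\quad\text{on }D .
\]
For $p\in S$ and $p'$ as in Step 2, we have $u'(p)\le T'=u'(p')$ and $u(p')\le T=u(p)$. Hence
\[
\varphi(p)-(2K+2)\delta\eps\le T'-T\le\varphi(p)+(2K+2+2J)\delta\eps .
\]
The middle term does not depend on $p$. So $\osc_S\varphi\le(4K+4+2J)\delta\eps<\beta\eps$, a contradiction.
\end{proof}

In $\R^3$, a collapsing flow is never smooth.

\begin{proposition}\label{prop:ring}
If $n=2$ and $M\in\cZ$, then $u\notin C^\infty(\Omega)$.
\end{proposition}

\begin{proof}
Suppose that $u$ is smooth. By Theorem \ref{thm:CM} and the implicit function theorem, $S$ is a smooth closed curve. Work near a point where its curvature $\kappa$ is nonzero. Take Fermi coordinates $(s,y)\in\R\times\R^2$ from a parallel normal frame. The metric is $h^2ds^2+|dy|^2$, and we may assume that $h=1-\kappa y_1$ at $s=0$. Write
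\[
f=T-u=\tfrac12|y|^2+f_3+f_4+O(|y|^5),
\]
with $f_j$ homogeneous of degree $j$ in $y$. Since $\pr_sf=O(|y|^3)$, equation \eqref{eq:arrival} at $s=0$ becomes
\[
\nabla_y^2f(e,e)=1+\frac{\kappa\,\pr_{y_1}f}{1-\kappa y_1}+O(|y|^3),
\]
where $e$ is a unit vector in the $y$-plane orthogonal to $\nabla_yf$.

Use polar coordinates $(\rho,\theta)$ for $y$, and put $\mathcal L=\rho^{-1}\pr_\rho+\rho^{-2}\pr_\theta^2$ and $\chi=\rho^{-2}\pr_\theta f_3$. Then $e=e_\theta-\chi e_\rho+O(\rho^2)$ and $\nabla^2f_3(e_\rho,e_\theta)=2\chi$. So the left side is $1+\mathcal Lf_3+\mathcal Lf_4-4\chi^2+O(\rho^3)$. The terms of order one give $f_3=\frac\kappa2\rho^3\cos\theta$. The terms of order two then give
\[
\mathcal Lf_4=4\chi^2+\kappa\,\pr_{y_1}f_3+\kappa^2y_1^2=\kappa^2\rho^2\big(2+\tfrac12\cos2\theta\big).
\]
But $\mathcal L(\rho^4e^{ij\theta})=(4-j^2)\rho^2e^{ij\theta}$, so $\mathcal Lf_4$ has no $\cos2\theta$ component. Hence $\kappa=0$, a contradiction.
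\end{proof}

\section{Low regularity is generic}\label{S:generic}

Let $Z_k\subset E_2\oplus\dots\oplus E_k$ be the real algebraic set $\{b_2=\dots=b_k=0\}$. By Theorem \ref{thm:main2}, the set $\{M\in\cH:\reg(M)>s_k\}$ is the preimage of $Z_k$ under a submersion. It remains to study $Z_k$.

For $n\ge2$, we have
\begin{equation}\label{eq:count}
\operatorname{codim}Z_k\ge\sum_{2\le j\le k,\ j\notin\cK}\dim E_j ,
\end{equation}
since $b_j=a_j$ for $j\notin\cK$. The right side tends to infinity, because no $j\equiv2\pmod{2n}$ belongs to $\cK$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $2\notin\cK$, $s_2=2+2/n\le3$ and $s_3>3$. By Proposition \ref{prop:reg}, an element of $\cG$ has a $C^3$ arrival time if and only if $a_2=0$. If $a_2\ne0$, then $u\in C^{2,2/n}$ and $\reg(M)=s_2$. The set $\{a_2=0\}$ contains the round spheres. By Theorem \ref{thm:main2}, it is a relatively closed submanifold of codimension $\dim E_2=n(n+3)/2$. This proves (1), and (2) is Theorem \ref{thm:Z}. The first assertion now follows from Lemmas \ref{lem:cone} and \ref{lem:families}.
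\end{proof}

Now let $n=1$. Then $\cM=\cG$ by \cite{GH}, every $k\geq2$ belongs to $\cK$, and $d_k=k^2-2$. Write $a_k=\alpha_ke^{ik\theta}+\alpha_{-k}e^{-ik\theta}$, with $\alpha_{-k}=\bar\alpha_k$. Let $\beta_j$ be the coefficient of $e^{ij\theta}$ in $b_j$. By homogeneity and rotational symmetry, $\beta_j$ is a linear combination of monomials $\alpha_{k_1}\cdots\alpha_{k_p}$ with
\begin{equation}\label{eq:res}
p\ge2,\qquad\sum k_i=j,\qquad\sum d_{|k_i|}=d_j .
\end{equation}
Huang-Zhu \cite{HZ1} discovered obstructions at the degrees $j=m^2+m-1$. We need the following explicit form of them.

\begin{lemma}\label{lem:cubic}
Let $m\ge2$ and $j=m^2+m-1$. The coefficient $\Gamma_m$ of $\alpha_{m+1}\alpha_{j-1}\alpha_{-m}$ in $\beta_j$ is positive.
\end{lemma}

\begin{proof}
Put $(k_1,k_2,k_3)=(m+1,j-1,-m)$. These numbers have distinct absolute values. Their sum is $j$, and $k_1k_2+k_2k_3+k_3k_1=-2$, so \eqref{eq:res} holds. For $n=1$ we have $\mathcal A(w)=(\arctan w')'$, where primes denote $\pr_\theta$. Hence
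\[
Q(v)=-(v^2)''+\tfrac43(v^3)''-\tfrac13\big((v')^3\big)'+\text{terms of order at least four}.
\]
Let $e_k=e^{ik\theta-(k^2-2)t}$. Then $(\pr_t-L)(e_ke_l)=2(kl+1)e_ke_l$. So for $k\ne l$, the coefficient of $\alpha_k\alpha_l$ in $\hat v$ is $c_{kl}e_ke_l$, with
\[
c_{kl}=\frac{(k+l)^2}{kl+1}.
\]
Collecting the coefficient of $\alpha_{k_1}\alpha_{k_2}\alpha_{k_3}$ in $Q(\hat v)$, we find
\[
\Gamma_m=2j^2(c_{k_1k_2}+c_{k_2k_3}+c_{k_3k_1}-4)-2jk_1k_2k_3 .
\]
Now $c_{k_1k_2}>3$, $c_{k_2k_3}\ge-(j-1)/2$, $c_{k_3k_1}=-1/j$ and $k_1k_2k_3=1-j^2$. Therefore $\Gamma_m\ge j(j^2-j-4)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The weights $d_2,d_3,d_4,d_5$ are $2,7,14,23$. For $j=2,3$, no monomial with $p\ge2$ has the right weight. For $j=4$, the weight is $7+7$ or seven times $2$. The frequency $\sum k_i$ is then $0$, $\pm6$, or congruent to $2$ modulo $4$, and so is never $4$. Thus $b_2,b_3,b_4$ vanish identically, as found in \cite{HZ1}.

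For $j=5$, the weight is $14+7+2$, or $7+7+7+2$, or $7$ plus eight times $2$. Imposing $\sum k_i=5$ leaves
\[
\beta_5=\Gamma_2\,\alpha_4\alpha_3\bar\alpha_2+C_1\alpha_3^2\bar\alpha_3\alpha_2+C_2\bar\alpha_3\alpha_2^6\bar\alpha_2^2
\]
for some constants $C_1,C_2$. Since $\Gamma_2\ne0$, the set $Z_5$ is the union of $\{\alpha_2=0\}$, $\{\alpha_3=0\}$, and a graph that expresses $\alpha_4$ as a smooth function on $\{\alpha_2\alpha_3\ne0\}$. Each of these has real codimension two. We have $s_5=25$ and $s_6=36$, so Theorem \ref{thm:main2} and Proposition \ref{prop:reg} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
(1) If some $b_k$ is nonzero, Proposition \ref{prop:reg} gives $\reg(M)=s_k$ for the first such $k$. Otherwise $u$ is analytic near $x_0$ by Theorem \ref{thm:conv}. It is analytic in the rest of $\Omega$ because $H>0$, and because a smooth closed MCF is jointly analytic in space and time at positive times \cite{Sh}.

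(2) By (1), it suffices to show that $M\in\cG$. This is automatic for $n=1$, and follows from Proposition \ref{prop:ring} for $n=2$. If $\Omega$ is contractible, then so is its deformation retract $S$. A closed contractible manifold is a point, so Theorem \ref{thm:CM} gives $M\in\cG$.

(3) By Theorem \ref{thm:Z} and Lemma \ref{lem:cone}, it suffices to show that $\operatorname{codim}Z_k\to\infty$. For $n\ge2$ this is \eqref{eq:count}. For $n=1$, define $m_1=2$, $j_i=m_i^2+m_i-1$ and $m_{i+1}=j_i$. The polynomial $\beta_{j_i}$ depends only on the $a_k$ with $k<j_i$. The monomial of Lemma \ref{lem:cubic} involves only the $a_k$ with $m_i\le k<j_i$, and it has the full weight $d_{j_i}$. So no other monomial of $\beta_{j_i}$ is a multiple of it. Hence, for any fixed values of the $a_k$ with $k<m_i$, the polynomial $\beta_{j_i}$ is not identically zero in the remaining variables. The dimension of a semialgebraic set is at most the dimension of its projection plus the largest dimension of a fiber. By induction, the common zero set of $\beta_{j_1},\dots,\beta_{j_q}$ has codimension at least $q$.
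\end{proof}

\appendix

\section{The image of the linearized flow}\label{A:dense}

Fix $\alpha\in(0,1)$ with $2+\alpha<r$. Suppose that the flow $\bM_\tau$ of $\Sigma_f$ is smooth for $0<\tau\le\tau_1$. We use the following standard consequences of the implicit function theorem in parabolic H\"older spaces and of interior estimates; see \cite{Lu}.

For $g$ near $f$ in $C^{2,\alpha}(\Sigma)$, the flow of $\Sigma_g$ exists up to time $\tau_1$. At positive times it is a normal graph over $\bM_\tau$, and the graph function depends smoothly on $g$ in every $C^m$ norm. Its derivative at $f$ in the direction $\xi$ is the solution $\psi_\xi$ of
\[
\pr_\tau\psi=\Delta\psi+|A|^2\psi,\qquad\psi(0)=\xi\langle\bn_\Sigma,\bn_{\Sigma_f}\rangle .
\]
For small $\tau$, the $\bM_\tau$ are graphs over $\Sigma$ that converge to $\Sigma_f$ in $C^2$ as $\tau\to0$, and $\psi_\xi$ is continuous up to $\tau=0$.

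The next lemma is a version of the denseness lemma of \cite{HV,SX1}. We include a proof because the initial hypersurface is not smooth.

\begin{lemma}\label{lem:dense}
The set $\{\psi_\xi(\tau_1):\xi\in C^\infty(\Sigma)\}$ is dense in $C^\infty(\bM_{\tau_1})$.
\end{lemma}

\begin{proof}
We first prove denseness in $L^2$. Suppose that a nonzero $\phi_1\in L^2(\bM_{\tau_1})$ is orthogonal to every $\psi_\xi(\tau_1)$. Put $s=\tau_1-\tau$ and $c=|A|^2-H^2$, and solve $\pr_s\phi=\Delta\phi+c\phi$ with $\phi=\phi_1$ at $s=0$. Then $\int_{\bM_\tau}\phi\psi_\xi$ is constant in $\tau$, hence zero.

Both $c$ and the time derivative of the metric are bounded on $(0,\tau_1]$. Put $I=\int\phi^2$ and $N=I^{-1}\int|\nabla\phi|^2$. For small $s>0$, the function $\phi$ is smooth and $I>0$. As long as $I>0$, we have $|(\log I)'|\le C(1+N)$. Since $\Delta\phi+N\phi$ is orthogonal to $\phi$, we also have
\[
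N'\le-\frac2I\int(\Delta\phi+N\phi)(\Delta\phi+N\phi+c\phi)+CN\le C(1+N).
\]
So as $\tau\to0$, the function $\phi$ stays bounded in $H^1$, and its $L^2$ norm stays bounded below. Transplanted to $\Sigma$, it subconverges in $L^2$ to a nonzero function. This limit is orthogonal to every $\psi_\xi(0)$, which is impossible.

The same argument gives denseness in $L^2$ at each time $\tau_1-\eta>0$. The solution operator from time $\tau_1-\eta$ to time $\tau_1$ is bounded from $L^2$ to $C^m$. On a fixed smooth function, it converges to the identity in $C^m$ as $\eta\to0$. Denseness in each $C^m$ follows.
\end{proof}

\section{Codimension}\label{A:codim}

Let $\cX$ be the closure of $C^\infty(\Sigma)$ in $C^{2,\alpha}(\Sigma)$, with norm $\|\cdot\|$. It is separable and contains $C^r(\Sigma)$. The maps constructed in this paper are defined and smooth on open subsets of $\cX$.

\begin{definition}\label{def:codim}
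A set $A\subset\cX$ has \emph{codimension at least $q$} if it is a countable union of sets $A_i$ with the following property. There are a $q$-dimensional space $V_i\subset C^\infty(\Sigma)$ and $\eta_i>0$ such that
\[
\dist(g-f,V_i)\ge\eta_i\|g-f\|\qquad\text{for all }f,g\in A_i .
\]
A set of hypersurfaces has codimension at least $q$ if this holds in every chart. Its \emph{codimension} is the supremum of such $q$.
\end{definition}

The inequality says that $A_i$ is a Lipschitz graph over a subset of a complement of $V_i$. The two lemmas below are standard.

\begin{lemma}\label{lem:cone}
Suppose that for each $f\in A$ there are a $q$-dimensional $V\subset C^\infty(\Sigma)$ and $\eta,\eps>0$ such that $\dist(g-f,V)\ge\eta\|g-f\|$ for all $g\in A$ with $\|g-f\|<\eps$. Then $A$ has codimension at least $q$. In particular, the preimage of a semialgebraic set of codimension at least $q$ under a $C^1$ submersion has codimension at least $q$.
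\end{lemma}

\begin{proof}
The inequality persists, with $\eta/2$, when $V$ is replaced by a nearby space. So we may choose $(V,\eta,\eps)$ from a fixed countable set. Split $A$ according to this choice, and split each part into countably many pieces of diameter less than $\eps$. This proves the first claim.

A semialgebraic set is a finite union of submanifolds. So for the second claim we may assume that $A$ lies in the zero set of a submersion $\Phi$ to $\R^q$. Given $f\in A$, choose $V$ on which $D\Phi(f)$ is an isomorphism. For $g\in A$ we have $D\Phi(f)(g-f)=o(\|g-f\|)$, which gives the required inequality.
\end{proof}

\begin{lemma}\label{lem:families}
If $A$ has codimension greater than $p$, then the families in a residual subset of $C^1([0,1]^p,C^r(\Sigma))$ do not meet $A$. If $A$ contains a nonempty smooth submanifold of $C^r(\Sigma)$ of codimension $p$, then the families in a nonempty open set meet $A$.
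\end{lemma}

\begin{proof}
We may take each $A_i$ closed in $\cX$, with $\dim V_i>p$. The families that miss $A_i$ form an open set. Let $\Phi$ be any family, and suppose that $\Phi(s)+\xi$ and $\Phi(s')+\xi'$ lie in $A_i$, with $\xi,\xi'\in V_i$. Definition \ref{def:codim} gives $\|\xi-\xi'\|\le C|s-s'|$. So the $\xi\in V_i$ for which $\Phi+\xi$ meets $A_i$ form a Lipschitz image of a subset of $[0,1]^p$. This image has measure zero in $V_i$. Hence the families that miss $A_i$ are dense, and Baire's theorem proves the first claim.

For the second, take a family that meets the submanifold transversally at an interior parameter. Every nearby family meets it too.
\end{proof}

\end{document}
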